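\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{trace}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{Exponential axial symmetrization for parabolic equations\\ in bounded and unbounded radial domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rotationally invariant nonautonomous parabolic problems whose initial datum satisfies a reflection inequality. In balls and annuli we prove that solutions of fully nonlinear equations become foliated Schwarz symmetric at an exponential rate. In $\R^N$ and in exterior domains we prove exponential symmetrization for bounded, uniformly decaying solutions of semilinear equations under the usual stability condition at infinity, provided that the datum decays faster than every exponential or satisfies the inequality for an open set of hyperplanes. Two counterexamples show that no fixed exponential decay rate suffices for all equations, and that the axis of symmetry may fail to converge even for compactly supported data.
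\end{abstract}

\section{Introduction}

We are concerned with the large time behavior of solutions $u\in C^{2,1}(B\times(0,\infty))\cap C(\overline B\times[0,\infty))$ of
\begin{equation}\label{P}
u_t=\Delta u+f(t,|x|,u)\ \text{ in }B\times(0,\infty),\qquad u=0\ \text{ on }\partial B\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Here $N\ge2$, and $B\subset\R^N$ is a ball, an annulus or the exterior of a ball, centered at the origin, or $B=\R^N$. We write $u(t)=u(\cdot,t)$, we denote the supremum norm by $\|\cdot\|$, and $\omega(u)$ is the set of uniform limits of $u(t_k)$ along sequences $t_k\to\infty$. For $e$ in the unit sphere $S\subset\R^N$ and a function $z$ on $B$, put
\[
B(e)=\{x\in B: x\cdot e>0\},\qquad \sigma_e x=x-2(x\cdot e)e,\qquad z_e=z-z\circ\sigma_e .
\]
The norms of the positive and negative parts $z_e^\pm\geq 0$ are always taken over $B(e)$. For $p\in S$ let
\begin{align*}
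\Omega(z)&=\sup\{z(y)-z(x):|x|=|y|\}=\sup_{e\in S}\|z_e\|,\\
a(z,p)&=\sup\{z(y)-z(x):|x|=|y|,\ x\cdot p\ge y\cdot p\}=\sup_{e\cdot p\ge0}\|z_e^-\| .
\end{align*}
Thus $\Omega(z)=0$ means that $z$ is radial. If $a(z,p)=0$, then $z$ is called \emph{foliated Schwarz symmetric} with respect to $p$: it depends only on $|x|$ and on the angle between $x$ and $p$, and it is nonincreasing in this angle.

Pol\'a\v cik \cite{P05,P07} proved asymptotic radial symmetry of positive solutions in $\R^N$ and in balls by moving planes. For solutions which change sign, or for general dependence of $f$ on $|x|$, a condition on $u_0$ is needed. Salda\~na and Weth \cite{SW} introduced the following hypotheses.
\begin{itemize}
\item[(U1)] For some $e\in S$, the function $(u_0)_e$ is nonnegative and nontrivial in $B(e)$.
\item[(U2)] $u$ is bounded.
\end{itemize}
They showed by rotating planes that, if $B$ is bounded, all elements of $\omega(u)$ are then foliated Schwarz symmetric with respect to one vector $p$. Their argument gives no rate. Our first result supplies one, and it also gives exact reflection inequalities at finite times.

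\begin{theo}\label{thm:bdd}
Let $B$ be bounded, and let $f$ be continuous and locally Lipschitz in $u$, uniformly in $(t,r)$. If a solution $u$ of \eqref{P} satisfies (U1) and (U2), then there are $p\in S$ and $C,\lambda>0$ such that, for all $t\ge0$,
\begin{gather}
u(t)\ge u(t)\circ\sigma_e\ \text{ in }B(e)\qquad\text{for all $e\in S$ with } e\cdot p\ge C\ee^{-\lambda t},\label{cone}\\
a(u(t),p)\le C\ee^{-\lambda t}\,\Omega(u(t)).\label{rate}
\end{gather}
\end{theo}

A fully nonlinear version, which does not require (U2), is stated in Section~\ref{sec:frame}. Because of the factor $\Omega(u(t))$, the theorem singles out an axis even when every element of $\omega(u)$ is radial. For the heat equation, a superposition of two eigenmodes with angular parts $x_1$ and $x_1x_2$ shows that the rate cannot be better than exponential. For exponential symmetrization of positive solutions in the moving plane setting, see \cite{BS,P07}.

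Our main concern is the question, raised in \cite{SW}, of what happens in unbounded domains. There we assume the following.
\begin{itemize}
\item[(f1)] $f$ is continuous and of class $C^1$ in $u$. For each $K>0$ there is $L$ such that $|f_u(t,r,s)|\le L$ and
\[
|f_u(t,r,s)-f_u(t,r,s')|\le L\,(\log|s-s'|)^{-2}
\]
for all $t,r$ and all $s,s'\in[-K,K]$ with $0<|s-s'|\le\frac12$.
\item[(f2)] There are $\gamma,\rho,\eps_0>0$ such that $f_u(t,r,s)\le-\gamma$ for $t\geq0$, $r\ge\rho$ and $|s|\le\eps_0$.
\item[(U3)] $u(x,t)\to0$ as $|x|\to\infty$, uniformly in $t$.
\end{itemize}
Any H\"older modulus is admissible in (f1). A model case is $f=k(t)|u|^{q-1}u-l(t)u$, where $q>1$, the functions $k,l$ are bounded and continuous, and $\inf l>0$.

The closest earlier work is due to F\"oldes, Salda\~na and Weth \cite{FSW}. Under (f2) and (U1)--(U3) they obtained an alternative: either the conclusion of \cite{SW} holds, or some $z\in\omega(u)$ satisfies $z_e\equiv0$. If the reflection inequality holds for an open set of directions, then the second case becomes the existence of a radial element of $\omega(u)$. In the second case the symmetry of the other limit profiles was left undecided, although examples in \cite{FSW} show that radial and nonradial profiles can coexist. The alternative was removed there only under a much stronger damping condition at infinity, which excludes all nonlinearities independent of $x$. We prove that all limit profiles are symmetric under (f2).

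\begin{theo}\label{thm:unb}
Let $B$ be unbounded, assume (f1) and (f2), and let $u$ be a solution of \eqref{P} satisfying (U2) and (U3). Suppose that one of the following conditions holds.
\begin{itemize}
\item[(A)] (U1) holds, and $\sup_{|x|=|y|}\ee^{\Lambda|x|}|u_0(x)-u_0(y)|<\infty$ for every $\Lambda>0$.
\item[(B)] $(u_0)_e\ge0$ in $B(e)$ for all $e$ in a nonempty open subset of $S$.
\end{itemize}
Then there are $C,\lambda>0$ and vectors $p(t)\in S$ such that
\[
a(u(t),p(t))\le C\ee^{-\lambda t}\qquad\text{for all }t\ge0,
\]
and every element of $\omega(u)$ is foliated Schwarz symmetric. Moreover, $p(t)$ can be chosen independent of $t$ unless $\Omega(u(t_k))\le \ee^{-\lambda t_k}$ along a sequence $t_k\to\infty$.
\end{theo}

One would like to have the theorem of \cite{SW} unchanged, that is, with (U1) alone and with a fixed axis. Both statements are false, already for linear equations.

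\begin{theo}\label{thm:ex}
Let $B=\R^N$, $N\ge2$. Each of the following occurs for some $f=c(t,r)u$, with $c$ smooth and bounded and $c\le-1$ for $r\ge2$, and for some solution $u$ satisfying (U1)--(U3).
\begin{itemize}
\item[(i)] For a prescribed $\Lambda>0$ we have $|u_0(x)|\le C\ee^{-\Lambda|x|}$, and $\omega(u)$ contains a function $(x_1^2-x_2^2)\psi(|x|)\not\equiv0$. This function is not foliated Schwarz symmetric.
\item[(ii)] $u_0\in C_c^\infty(\R^N)$ satisfies both (A) and (B), and $\omega(u)$ contains $x_1\varphi(|x|)$ and $x_2\varphi(|x|)$ for a positive function $\varphi$. Hence the limit profiles have no common axis.
\end{itemize}
\end{theo}

Theorem~\ref{thm:bdd} is proved by repeatedly enlarging a cone of monotonicity, in the spirit of Caffarelli's work on free boundaries \cite{Ca}, with the help of a Harnack inequality of H\'uska, Pol\'a\v cik and Safonov \cite{HPS}. In unbounded domains the sign of $u(t)_e$ need not settle down, by Theorem~\ref{thm:ex}(ii). We show instead that at each time $u(t)_e$ has \emph{some} sign, up to an exponentially small error. The main tool is Theorem~\ref{thm:sep}, an exponential separation estimate for almost radial potentials. Unlike the separation theorem of H\'uska and Pol\'a\v cik \cite{HP}, it needs no instability condition. Its proof combines the path switching idea of Karlin and McGregor \cite{KM} with a weighted contraction of the type used in Harris' ergodic theorem \cite{HM}. Theorem~\ref{thm:ex}(ii) was suggested by the accelerating potentials of Khanin, Khmelev and Sobolevski\u\i\ \cite{KKS} for Hamilton--Jacobi equations.

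Section~\ref{sec:frame} describes the fully nonlinear setting, and Section~\ref{sec:geo} contains two geometric results. Sections~\ref{sec:linb} and~\ref{sec:linu} treat the linear problems. The symmetry theorems are proved in Section~\ref{sec:proofs}, and the examples are constructed in Section~\ref{sec:ex}.

We close with two remarks. The proof of Theorem~\ref{thm:unb} uses (A) for only one value of $\Lambda$, which depends on $B$, $f$ and the bounds in (U2) and (U3). Also, (f1) is somewhat stronger than the regularity assumed in \cite{FSW}, where $f_u$ may be unbounded in $r$ and may have any modulus of continuity in $u$. We do not know whether Theorem~\ref{thm:unb} holds with an arbitrary modulus, or for fully nonlinear equations.

\section{The framework}\label{sec:frame}

For bounded $B$ we work, as in \cite{P07,SW}, with the problem
\begin{equation}\label{PF}
u_t=F(t,x,u,\nabla u,D^2u)\ \text{ in }B\times(0,\infty),\qquad u=0\ \text{ on }\partial B\times(0,\infty),\qquad u(0)=u_0 .
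\end{equation}
The function $F$ is defined on $[0,\infty)\times\overline B\times\mathcal B$, where $\mathcal B\subset\R\times\R^N\times\R^{N\times N}$ is open and convex.
\begin{itemize}
\item[(F1)] \emph{Invariance.} For each reflection $R=\sigma_e$, the map $(s,\xi,q)\mapsto(s,R\xi,RqR)$ preserves $\mathcal B$, and $F(t,Rx,s,R\xi,RqR)=F(t,x,s,\xi,q)$.
\item[(F2)] \emph{Regularity.} $F$ is continuous, differentiable in $q$, and Lipschitz in $(s,\xi,q)$ with a constant $L$ independent of $(t,x)$.
\item[(F3)] \emph{Ellipticity.} $\sum_{i,j}F_{q_{ij}}\eta_i\eta_j\ge\alpha_0|\eta|^2$ for all $\eta\in\R^N$, with a constant $\alpha_0>0$.
\end{itemize}

\begin{theo}\label{thm:full}
Let $B$ be bounded, assume (F1)--(F3), and let $u$ be a classical solution of \eqref{PF} satisfying (U1). Then \eqref{cone} and \eqref{rate} hold for some $C>0$ and $\lambda=\lambda(N,B,L,\alpha_0)>0$. The axis is
\[
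p=\lim_{t\to\infty}\frac{M(t)}{|M(t)|},\qquad\text{where } M(t)=\int_Bu(x,t)\,x\,dx .
\]
\end{theo}

This contains \cite[Theorem 2.1]{SW}, which we do not use. Theorem~\ref{thm:bdd} is the case $F=\trace q+f(t,|x|,s)$ and $\mathcal B=(-K,K)\times\R^N\times\R^{N\times N}$ with $K>\sup|u|$.

From now on $w_e(t):=u(t)_e$. The letters $C$ and $c_0$ denote positive constants that may change from line to line.

\section{Characterizations of approximate foliated Schwarz symmetry}\label{sec:geo}

Spheres carry their normalized measures. If $Q\in O(N)$, then $\sigma_{Qe}Q=Q\sigma_e$, and so
\begin{equation}\label{rot}
\|z_e^-\|\le\|z_{Qe}^-\|+2\|z\circ Q-z\|,\qquad a(z,p)\le a(z,Qp)+2\|z\circ Q-z\| .
\end{equation}
Given $e,e'\in S$, we use this with the smallest rotation $Q$ in a plane containing $e,e'$ such that $Qe=e'$. It satisfies $|Qx-x|\le|e-e'||x|$. We first show that an open set of reflections controls all the others.

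\begin{lemma}\label{lem:chain}
Let $E\subset S$ be open and nonempty, and put $J_e(z)=\int_S|z_e(\xi)|\,|\xi\cdot e|\,d\xi$. There is $C=C(E)$ such that, for all $z\in C(S)$ and $e'\in S$,
\[
\|z_{e'}\|\le C\sup_{e\in E}\|z_e\|,\qquad J_{e'}(z)\le C\int_EJ_e(z)\,de .
\]
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of pairs $(\xi,\eta)\in S\times S$ with $\xi\ne\eta$ and $\frac{\xi-\eta}{|\xi-\eta|}\in E\cup-E$. These are the pairs $(\xi,\sigma_e\xi)$ with $e\in E$ and $\xi\cdot e\neq0$. The set $\mathcal O$ is open, and every $\xi$ occurs in some pair. Put $Z(\xi,\eta)=z(\xi)-z(\eta)$ and fix $q\in\{1,\infty\}$. Write $\xi_0\sim\eta_0$ if these points have neighborhoods $U,U'$ such that
\begin{equation}\label{poinc}
\|Z\|_{L^q(U\times U')}\le C\,\big\||\xi-\eta|\,Z\big\|_{L^q(\mathcal O)}
\end{equation}
with $C$ independent of $z$. This relation is symmetric and contains $\mathcal O$, and it is transitive by the triangle inequality. Hence it is an equivalence relation with open classes. Since $S$ is connected and compact, \eqref{poinc} holds with $U=U'=S$.

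The case $q=\infty$ gives the first assertion. For $q=1$, the right side of \eqref{poinc} is at most $C\int_EJ_e(z)\,de$ by the area formula, because $e\mapsto\sigma_e\xi$ is Lipschitz and $|\xi-\sigma_e\xi|=2|\xi\cdot e|$. Finally, $J_{e'}(z)\le2\|z-\int_S z\|_{L^1(S)}\le2\|Z\|_{L^1(S\times S)}$.
\end{proof}

The next result is a quantitative form of Brock's characterization \cite[Lemma 4.2]{Br}. For a bounded continuous function $z$ on $B$, let
\[
m(r)=\int_Sz(r\xi)\,\xi\,d\xi,\qquad\mu(z)=\sup_r|m(r)| .
\]
Then
\begin{equation}\label{bary}
m(r)\cdot e=\int_{\{\xi\cdot e>0\}}z_e(r\xi)\,\xi\cdot e\,d\xi\ \in\ \big[-\|z_e^-\|,\|z_e^+\|\big].
\end{equation}
In particular $m(r)\cdot e\ge-a(z,p)$ whenever $e\cdot p\ge0$. Thus $m(r)$ lies within distance $2a(z,p)$ of the ray through $p$, so that $|m(r)-|m(r)|p|\le4a(z,p)$. It follows that
\begin{equation}\label{axes}
\mu(z)\,|p-p'|\le4a(z,p)+4a(z,p')\qquad\text{for }p,p'\in S.
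\end{equation}

\begin{prop}\label{prop:brock}
Let $K\ge1$ and $0<\eps<1$. Suppose that $|z(r\xi)-z(r\eta)|\le K|\xi-\eta|+\eps$ for all $r$ and all $\xi,\eta\in S$, and that $\min\{\|z_e^+\|,\|z_e^-\|\}\le\eps$ for all $e\in S$. Then, with $C=C(N,K)$,
\[
\Omega(z)^{N+1}\le C(\mu(z)+\eps),\qquad\text{and}\qquad a(z,p)\le C\eps^{1/(2N+2)}\ \text{ for some }p\in S .
\]
\end{prop}

\begin{proof}
By \eqref{bary}, $J_e(z(r\,\cdot))\le2\mu(z)+4\eps$ for all $e$ and $r$. If $h=|z_e(r\xi_0)|\ge8\eps$, then $|z_e(r\xi)|\ge h/2$ for $|\xi-\xi_0|\le h/(8K)$, and hence $J_e(z(r\,\cdot))\ge c_0h^{N+1}$. This proves the first estimate. Since $a(z,p)\le\Omega(z)$, it also proves the second one if $\mu(z)\le\sqrt\eps$.

Otherwise, choose $r$ with $|m(r)|>\sqrt\eps$ and put $p=m(r)/|m(r)|$. If $e\cdot p\ge\sqrt\eps$, then $\|z_e^+\|>\eps$ by \eqref{bary}, and therefore $\|z_e^-\|\le\eps$. Every $e$ with $e\cdot p\ge0$ is within distance $2\sqrt\eps$ of such a vector. So \eqref{rot} gives $a(z,p)\le C\sqrt\eps$.
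\end{proof}

\section{Linear parabolic problems in bounded domains}\label{sec:linb}

Let $u$ be as in Theorem~\ref{thm:full}. Reflections generate $O(N)$, so $u\circ Q$ solves the same equation for every $Q\in O(N)$. By the Hadamard formula (see \cite[Section 4]{SW}), $u\circ Q-u$ solves a problem
\begin{equation}\label{lin}
w_t=\sum_{i,j} a_{ij}w_{x_ix_j}+\sum_i b_iw_{x_i}+cw\ \text{ in }U\times(0,\infty),\qquad w=0\ \text{ on }\partial U\times(0,\infty)
\end{equation}
with $U=B$, and $w_e$ solves such a problem with $U=B(e)$. The coefficients are measurable and bounded by some $\beta=\beta(N,L)$, and $(a_{ij})$ has ellipticity constant $\alpha_0$. In particular,
\begin{equation}\label{growth}
\Omega(u(t))\le\ee^{\beta(t-s)}\Omega(u(s))\qquad\text{for }t\ge s .
\end{equation}
In this section, constants depend only on $N,B,\alpha_0,\beta$. Standard linear estimates can be found in \cite{Li}. We also need the following result.

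\begin{theo}[Special case of {\cite[Theorem 2.1]{HPS}}]\label{thm:HPS}
Let $U$ be the Lipschitz domain $B(e)$, and assume in addition that the coefficients are smooth. There is $C_*$ such that any two positive solutions $v_1,v_2$ of \eqref{lin} on a time interval $(\tau,\infty)$ satisfy
\[
\sup_U\frac{v_2(t)}{v_1(t)}\le C_*\inf_U\frac{v_2(t)}{v_1(t)}\qquad\text{for }t\ge\tau+1 .
\]
\end{theo}

\begin{lemma}\label{lem:pos}
There is $C_0$ such that the following holds for all $e\in S$ and $\tau>0$.
\begin{itemize}
\item[(i)] If $\|w_e^+(\tau+1)\|>C_0\|w_e^-(\tau)\|$, then $w_e(\tau+1)\ge0$ in $B(e)$.
\item[(ii)] If $w_e(\tau)\ge0$ in $B(e)$, then $\|w_e(\tau+1)\|\le C_0\,M(\tau+3)\cdot e$.
\end{itemize}
\end{lemma}

\begin{proof}
Approximate the coefficients almost everywhere by smooth ones with the same bounds. Let $w^k$ be the corresponding solutions in $U=B(e)$ with $w^k(\tau)=w_e(\tau)$. Since $U$ satisfies an exterior sphere condition, barriers show that the $w^k$ are small near $\partial U\times[\tau,\tau+3]$, uniformly in $k$. On compact subsets of $U$, the function $w_e$ solves the $k$-th equation up to an error tending to zero in $L^{N+1}$. By the Aleksandrov--Krylov maximum principle, $w^k\to w_e$ uniformly on $U\times[\tau,\tau+3]$.

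(i) We may assume that both $w_e^+(\tau)$ and $w_e^-(\tau)$ are nontrivial. Write $w^k=v_1-v_2$, where $v_1,v_2$ are the positive solutions with these data. Take $C_0\ge C_*\ee^\beta$. At a maximum point of $w_e(\tau+1)$ we have $v_1(\tau+1)>C_0\|w_e^-(\tau)\|\ge C_*v_2(\tau+1)$ for large $k$. Theorem~\ref{thm:HPS} gives $v_2(\tau+1)<v_1(\tau+1)$ in all of $U$. Now let $k\to\infty$.

(ii) We may assume $w_e(\tau)\not\equiv0$. Let $v$ solve the $k$-th equation with a fixed bump function $0\le v(\tau)\le1$ as datum. By the Krylov--Safonov estimates, $v(\tau+3)\ge c_0$ on a fixed ball in $U$. Put $l=\inf_U w^k(\tau+1)/v(\tau+1)$. Then $\|w^k(\tau+1)\|\le C_*\ee^\beta l$ and $w^k(\tau+3)\ge l\,v(\tau+3)$. Since $M(t)\cdot e=\int_{B(e)}w_e(t)\,x\cdot e\,dx$, the claim follows as $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:lip}
If $Q_h$ is the rotation by the angle $h>0$ in a fixed plane, then
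\[
\|u(t)\circ Q_h-u(t)\|\le Ch\,\Omega(u(t-1))\qquad\text{for }t>1 .
\]
\end{lemma}

\begin{proof}
We iterate difference quotients as in \cite[Section 5.3]{CC}. Let $g_h=u\circ Q_h-u$ and $N_\nu(t)=\sup_{h>0}h^{-\nu}\|g_h(t)\|$, so that $N_0(t)\le\Omega(u(t))$. Let $\alpha\in(0,1)$, with $1/\alpha\notin\mathbb N$, be an exponent in the global Krylov--Safonov H\"older estimate for \eqref{lin} in $B$, and put $k=\lceil1/\alpha\rceil$. Since $g_{2h}-2g_h=g_h\circ Q_h-g_h$, this estimate yields
\[
\frac{\|g_h(t)\|}{h}\le\frac{\|g_{2h}(t)\|}{2h}+Ch^{\alpha+\nu-1}N_\nu(t-1/k).
\]
Summing over the scales $h,2h,4h,\dots$ below $1$, we obtain
\[
N_{\min\{\nu+\alpha,1\}}(t)\le\Omega(u(t))+CN_\nu(t-1/k)\qquad\text{if }\nu+\alpha\ne1 .
\]
Apply this with $\nu=0,\alpha,\dots,(k-1)\alpha$ and use \eqref{growth}.
\end{proof}

\section{Linear parabolic problems with almost radial potentials}\label{sec:linu}

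Let $n\ge2$, and let $\hat B$ be $\R^n$ or $\{x\in\R^n:|x|>r_0\}$. We consider Borel functions $c$ on $\hat B\times(0,\infty)$ such that, for positive constants $\beta,\gamma,\rho,V$,
\begin{equation}\label{class}
|c|\le\beta,\qquad c(x,t)\le-\gamma\ \text{ if }|x|\ge\rho,\qquad |c(x,t)-c(x',t)|\le V(|x|^{-2}+t^{-2})\ \text{ if }|x|=|x'| .
\end{equation}
Constants in this section depend only on $\hat B,\beta,\gamma,\rho,V$.

Let $b$ be Brownian motion with generator $\Delta$, and let $\zeta$ be its exit time from $\hat B$. The evolution operator of $v_t=\Delta v+cv$ with Dirichlet conditions is given by the Feynman--Kac formula
\begin{equation}\label{FK}
\cU(t,s)g(x)=\E_x\Big[g(b_{t-s})\exp\Big(\int_0^{t-s}c(b_\tau,t-\tau)\,d\tau\Big);\ \zeta>t-s\Big].
\end{equation}
Its adjoint $\cU(t,s)^*$ is given by the same formula with $c(b_\tau,s+\tau)$. Let $P_t$ be the Dirichlet heat semigroup, and put $d(x)=\min\{1,\dist(x,\partial\hat B)\}$, with $d\equiv1$ if $\hat B=\R^n$. The kernels of $\cU(t,s)$ and $P_{t-s}$ agree up to a factor between $\ee^{-\beta(t-s)}$ and $\ee^{\beta(t-s)}$. By boundary gradient estimates and Hopf's lemma, $P_11\le Cd$, and for fixed $t>0$ the kernel of $P_t$ is comparable to $d(x)d(y)$ on bounded sets. We write $\bar g$ for the radial function formed by the spherical means of $g$.

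\begin{lemma}\label{lem:ang}
There are $H\ge1$ and $C$ such that, for $t>s\ge1$ and bounded $g\ge0$:
\begin{itemize}
\item[(i)] If $g$ is radial, then $v=\cU(t,s)g$ satisfies $v(x)\le Hv(x')$ whenever $|x|=|x'|$. The same holds for $v=\cU(t,s)^*g$.
\item[(ii)] $\|\cU(t,s)\bar g\|\le H^2\|\cU(t,s)g\|$.
\item[(iii)] $P_1g(x)\le Cs^{n-1}P_1\bar g(x)+C\ee^{-s}\|g\|$ for $|x|\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\ne0$ we use the skew product $b_\tau=R_\tau\Theta_{T(\tau)}$, see \cite[Section 7.15]{IM}. Here $R=|b|$ and $T(\tau)=\int_0^\tau R^{-2}$, while $\Theta$ is a Brownian motion on the unit sphere, independent of $R$.

(i) Condition on $R$. This determines $\zeta$, $g(b_{t-s})$ and $\tau_1=\sup\{\tau\le t-s:T(\tau)\le1\}$. If we replace $\Theta$ by a fixed unit vector for $\tau\le\tau_1$, the integral in \eqref{FK} changes by at most $2V$, by \eqref{class}. The rest of the integral depends only on $(\Theta_\theta)_{\theta\ge1}$. The laws of this process for different starting points $\Theta_0$ are comparable up to the ratio $H_0$ of the maximum to the minimum of the spherical heat kernel at time $1$. So $H=\ee^{4V}H_0$ works. The adjoint is treated in the same way.

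(ii) Write $\cU=\cU(t,s)$. For radial $0\le\phi\in C_c(\hat B)$, part (i) gives
\[
\int\phi\,\cU\bar g=\int\bar g\;\cU^*\phi\le H\int g\;\cU^*\phi\le H\|\cU g\|\int\phi .
\]
Thus the spherical means of $\cU\bar g$ are at most $H\|\cU g\|$. Now apply (i) to $\cU\bar g$.

(iii) The event $\max_{[0,1]}R>2s$ has probability at most $C\ee^{-s}$. Outside this event $T(1)\ge(2s)^{-2}$, so the density of $\Theta_{T(1)}$, given $R$, is at most $Cs^{n-1}$. The case $x=0$ follows by continuity.
\end{proof}

We measure the failure of a function $h$ on $\hat B$ to have a sign by
\[
D(h)=\min\{\|h^+\|,\|h^-\|\}.
\]

\begin{theo}\label{thm:sep}
There are $C,\lambda_0>0$ and $\kappa\in(0,1)$ with the following property. If $g$ is bounded and radial and $|h|\le g$, then
\[
D(\cU(t,s)h)\le C\ee^{-\lambda_0(t-s)}\,\|g\|^{\kappa}\,\|\cU(t,s)g\|^{1-\kappa}\qquad\text{for }t\ge s\ge1 .
\]
\end{theo}

\begin{proof}
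By approximation and scaling we may assume $g>0$ and $\|g\|=1$. Put $v(\tau)=\cU(\tau,s)g$ and $q(\tau)=\cU(\tau,s)h/v(\tau)$, so that $|q|\le1$. Define
\[
A(\tau)=\sup_{|x'|\le|x|}v(x,\tau)^\kappa\,|q(x,\tau)-q(x',\tau)| .
\]
Note that the weight is evaluated at the outer point. We shall find $\ell\ge1$ and $\kappa,\theta\in(0,1)$ such that
\begin{equation}\label{contr}
A(\tau+\ell)\le\theta A(\tau)\qquad\text{for }\tau\ge s .
\end{equation}
This suffices. Indeed, $A\le2\ee^{\beta\ell}$ on $[s,s+\ell]$, so \eqref{contr} gives $A(t)\le C\ee^{-\lambda_0(t-s)}$. If $w=\cU(t,s)h$ has opposite signs at $x$ and $x'$, where $|x'|\le|x|$, then
\[
|w(x)|\le v(x,t)|q(x,t)-q(x',t)|\le A(t)\|v(t)\|^{1-\kappa}.
\]
Hence $D(w)\le A(t)\|v(t)\|^{1-\kappa}$.

\emph{Step 1: a crossing inequality.} Fix $\ell$, $\tau$ and points $x,x'$ with $|x'|\le|x|$. Let $k$ be the kernel of $\cU(\tau+\ell,\tau)$. Let $(Y,Y')$ be a random pair with the probability density
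\[
\pi(y,y')=\frac{k(x,y)v(y,\tau)}{v(x,\tau+\ell)}\cdot\frac{k(x',y')v(y',\tau)}{v(x',\tau+\ell)} .
\]
Let $Z$ be the one of $Y,Y'$ with the larger norm, and put $\chi=v(x,\tau+\ell)/v(Z,\tau)$. Then
\begin{equation}\label{rep}
\begin{gathered}
q(x,\tau+\ell)-q(x',\tau+\ell)=\E[q(Y,\tau)-q(Y',\tau)],\\
v(x,\tau+\ell)^\kappa|q(Y,\tau)-q(Y',\tau)|\le A(\tau)\chi^\kappa .
\end{gathered}
\end{equation}
We claim that, with $H_1=1+H^2$, every bounded radial $\phi\ge0$ satisfies
\begin{equation}\label{cross}
\E[\chi\,\phi(Z)]\le H_1\,\psi(x,\tau+\ell),\qquad\text{where }\psi(t')=\cU(t',\tau)\phi .
\end{equation}
The event $Z=Y$ contributes at most $\psi(x,\tau+\ell)$. The event $|Y|<|Y'|$ contributes $J/v(x',\tau+\ell)$, where
\[
J=\iint_{|y|<|y'|}k(x,y)k(x',y')\,v(y,\tau)\phi(y')\,dy\,dy' .
\]
Represent $J$ through \eqref{FK} by independent Brownian motions $b,b'$ starting at $x,x'$. If $|b_\ell|<|b'_\ell|$, then the first time $\vartheta$ at which $|b_\vartheta|=|b'_\vartheta|$ is less than $\ell$. Let $\mathcal E$ be the product of the two exponential weights up to time $\vartheta$, and set $\mathcal E=0$ if $\vartheta\ge\ell$ or if one of the paths has left $\hat B$ by time $\vartheta$. Put $t'=\tau+\ell-\vartheta$. We use the strong Markov property, then Lemma~\ref{lem:ang}(i) for both $v$ and $\psi$, and then the strong Markov property again:
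\[
J\le\E\big[\mathcal E\,v(b_\vartheta,t')\,\psi(b'_\vartheta,t')\big]\le H^2\,\E\big[\mathcal E\,\psi(b_\vartheta,t')\,v(b'_\vartheta,t')\big]\le H^2\psi(x,\tau+\ell)\,v(x',\tau+\ell).
\]
This proves \eqref{cross}.

\emph{Step 2: choice of constants.} Fix $\ell\ge1$ with $H_1\ee^{-\gamma\ell}\le\frac14$, and put $K=H_1\ee^{\beta\ell}$. By \eqref{cross}, $\E\chi\le K$. A Brownian path is unlikely to travel far in time $\ell$. So by \eqref{class}, \eqref{FK} and \eqref{cross}, with $\phi=1$ and then with $\phi=1_{\{|y|>R_2\}}$, we can choose $R_2>R_1>\rho$ such that
\[
\E\chi\le\frac12\ \text{ if }|x|\ge R_1,\qquad\qquad \E[\chi;|Z|>R_2]\le\frac1{8K}\ \text{ if }|x|<R_1 .
\]
Since $k(x,y)$ is comparable to $d(x)d(y)$ on bounded sets, there is $\delta\in(0,1)$ such that $\pi(y',y)\ge\delta\pi(y,y')$ whenever $x,x',y,y'$ all have norm at most $R_2$.

\emph{Step 3: contraction.} We distinguish three cases. If $|x|\ge R_1$, Jensen's inequality gives $\E\chi^\kappa\le\theta_1:=2^{-\kappa}$.

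Suppose next that $|x|<R_1$ and that $|Z|>R_2$ with probability at least $\frac12$. Apply Jensen's inequality on a subset of this event of probability exactly $\frac12$, and on the complement of that subset. This gives
\[
\E\chi^\kappa\le\theta_2:=\tfrac12(4K)^{-\kappa}+\tfrac12(2K)^\kappa .
\]

In the remaining case, $\pi_0(y,y')=\min\{\pi(y,y'),\pi(y',y)\}$ has integral at least $\delta/2$. Since $\pi_0$ is symmetric, we may replace $\pi$ by $\pi-\pi_0$ in the expectation in \eqref{rep}. By H\"older's inequality,
\[
\iint\chi^\kappa(\pi-\pi_0)\le\theta_3:=(1-\delta/2)^{1-\kappa}K^\kappa .
\]

By \eqref{rep}, inequality \eqref{contr} holds with $\theta=\max_i\theta_i$. At $\kappa=0$ we have $\theta_2=1$, $d\theta_2/d\kappa=-\frac12\log2$ and $\theta_3<1$. Hence $\theta<1$ for small $\kappa>0$.
\end{proof}

\section{Proofs of the symmetry results}\label{sec:proofs}

We begin with bounded domains.

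\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $\cK(t)\subset\R^N$ be the cone of nonnegative multiples of those $e\in S$ for which $w_e(t)\ge0$ in $B(e)$. It is closed, and it is nondecreasing in $t$ by the maximum principle. If $e$ is as in (U1), then $w_e(t)>0$ in $B(e)$ for $t>0$. Hence $M(t)\ne0$. Moreover, by continuity and Lemma~\ref{lem:pos}(i), $\cK(2)$ contains an open spherical cap around $e$.

Suppose now that $\cK(t_0)$ contains an open cap $E\subset S$ with center $e_0$. In what follows, constants may also depend on the radius of $E$. Let $t\ge t_0+3$. We have $M(t+1)\cdot y\ge0$ for all $y\in\cK(t+1)$, and in particular for $y\in E$. Together with Lemmas~\ref{lem:chain} and~\ref{lem:pos}(ii), this gives
\begin{equation}\label{OM}
\Omega(u(t-1))\le C|M(t+1)|\le C\,M(t+1)\cdot e_0 .
\end{equation}
For every $e\in S$ we have $\|w_e^+(t+1)\|\ge c_0M(t+1)\cdot e$. On the other hand, by \eqref{rot} and Lemma~\ref{lem:lip},
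\begin{equation}\label{neg}
\|w_e^-(t)\|\le C\,\Omega(u(t-1))\dist(e,\cK(t)).
\end{equation}
Put $m=M(t+1)/(M(t+1)\cdot e_0)$. By Lemma~\ref{lem:pos}(i) and homogeneity, there is $C_1$ such that
\begin{equation}\label{open}
m\cdot y>C_1\dist(y,\cK(t))\quad\Longrightarrow\quad y\in\cK(t+1).
\end{equation}

Let $y_\perp$ denote the component of $y$ orthogonal to $e_0$. For $\varrho>0$ and $\xi\in\R^N$ with $\xi\cdot e_0=1$, let
\[
\Gamma(\xi,\varrho)=\{y:\xi\cdot y\ge\varrho|y_\perp|\}.
\]
Put $\theta=C_1/(1+C_1)$. We claim that $\Gamma(\xi,\varrho)\subset\cK(t)$ implies
\begin{equation}\label{step}
|m-\xi|\le\varrho\qquad\text{and}\qquad\Gamma(\theta\xi+(1-\theta)m,\theta\varrho)\subset\cK(t+1).
\end{equation}
For $\eta\perp e_0$, the vector $y=\eta+(\varrho|\eta|-\xi\cdot\eta)e_0$ lies in $\Gamma(\xi,\varrho)$. So $0\le m\cdot y=(m-\xi)\cdot\eta+\varrho|\eta|$, which proves the first part. For the second part it suffices, as $\cK(t+1)$ is closed, to consider $y\notin\Gamma(\xi,\varrho)$ with $(\theta\xi+(1-\theta)m)\cdot y>\theta\varrho|y_\perp|$. Then $h=\varrho|y_\perp|-\xi\cdot y$ is positive, $m\cdot y>C_1h$, and $y+he_0\in\Gamma(\xi,\varrho)$. Thus \eqref{open} applies.

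For large $\varrho_0$ we have $\Gamma(e_0,\varrho_0)\subset\cK(t_0+3)$. Iterating \eqref{step}, we find vectors $\xi_j$ with
\[
\Gamma(\xi_j,\theta^j\varrho_0)\subset\cK(t_0+3+j),\qquad|\xi_{j+1}-\xi_j|\le(1-\theta)\theta^j\varrho_0 .
\]
They converge to some $\xi_\infty$ with $|\xi_\infty|\ge1$ and $|\xi_j-\xi_\infty|\le\theta^j\varrho_0$. Put $p=\xi_\infty/|\xi_\infty|$. Every $e\in S$ with $e\cdot p\ge2\theta^j\varrho_0$ lies in $\Gamma(\xi_j,\theta^j\varrho_0)$. This proves \eqref{cone} with $\lambda=-\log\theta$.

We can now repeat the argument with $E=\{e:e\cdot p>\frac12\}$ and a large $t_0$, which gives a rate depending only on $N,B,L,\alpha_0$. By \eqref{cone}, every limit point of $M(t)/|M(t)|$ has a nonnegative product with all $e$ such that $e\cdot p>0$, so it equals $p$. Finally, \eqref{OM} and \eqref{growth} give $\Omega(u(t-1))\le C\Omega(u(t+1))\le C\Omega(u(t))$. Hence \eqref{rate} follows for large $t$ from \eqref{cone} and \eqref{neg}. On bounded time intervals it follows from $a\le\Omega$.
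\end{proof}

For the rest of this section, let $u$ be as in Theorem~\ref{thm:unb}. We first bring the equation for $w_e$ into the form studied in Section~\ref{sec:linu}. In all of $B$ we have
\[
\partial_tw_e=\Delta w_e+c_ew_e,\qquad c_e(x,t)=\int_0^1f_u\big(t,|x|,su(x,t)+(1-s)u(\sigma_ex,t)\big)\,ds .
\]
By (f1) and (U2), $|c_e|\le\beta$ for some $\beta$. By (f2) and (U3), after enlarging $\rho$, we have $c_e\le-\gamma$ for $|x|\ge\rho$. Let $\nu=\min\{\gamma,1\}$. Comparison in $\{|x|>\rho\}$ gives $|w_e|\le C(\ee^{-\nu|x|}+\ee^{-\nu t})$. By local parabolic estimates, $|\nabla w_e|$ obeys the same bound for $t\ge1$. Integrating along circular arcs from the hyperplane $x\cdot e=0$, we get
\begin{equation}\label{decay}
|w_e(x,t)|\le C\min\{1,|x\cdot e|\}\,(\ee^{-\nu|x|}+\ee^{-\nu t})\qquad\text{for }t\ge1,\ e\in S .
\end{equation}
In particular,
\begin{equation}\label{anglip}
|u(r\xi,t)-u(r\eta,t)|\le C|\xi-\eta|+C\ee^{-\nu t}\qquad\text{for }t\ge1,\ \xi,\eta\in S .
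\end{equation}

We remove the flat boundary of $B(e)$ by raising the dimension. Let $n=N+2$, and let $\hat B\subset\R^n$ be the radial domain with the same radii as $B$. Choose $O_e\in O(N)$ mapping the first coordinate vector to $e$. For $X=(X^1,X^2)\in\R^3\times\R^{N-1}$ put $x=O_e(|X^1|,X^2)$ and
\[
W_e(X,t)=\frac{w_e(x,t)}{|X^1|},\qquad\hat c_e(X,t)=c_e(x,t).
\]
By \eqref{decay}, the oscillation of $u(t)$ on the sphere of radius $r$ is at most $C\ee^{-\nu\min\{r,t\}}$. So (f1) shows that $\hat c_e$ satisfies \eqref{class}, with constants independent of $e$. Let $\cU_e$ be the associated evolution operator, and let $\lambda_0$ be given by Theorem~\ref{thm:sep}.

Where $X^1\ne0$ we have $\partial_tW_e=\Delta W_e+\hat c_eW_e$. The function $W_e$ is bounded for $t$ away from zero, and Brownian motion does not hit $\{X^1=0\}$. Thus It\^o's formula gives
\[
W_e(t)=\cU_e(t,s)W_e(s)\qquad\text{for }t>s>0,
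\]
and this identity extends $W_e$ continuously to $\{X^1=0\}$. By \eqref{decay} and a change of variables,
\begin{equation}\label{W}
|W_e(X,t)|\le C(\ee^{-\nu|X|}+\ee^{-\nu t}),\qquad\overline{|W_e(t)|}(r)=\frac{C_N}{r}\,J_e\big(u(r\,\cdot,t)\big)\qquad\text{for }t\ge1,
\end{equation}
where $C_N$ depends only on $N$.

For radial $g$, the norm $\|\cU_e(t,s)g\|$ does not depend on the choice of $O_e$. To compare two directions $e,e'$, we may therefore take $O_{e'}=QO_e$, with the rotation $Q$ described after \eqref{rot}. By \eqref{anglip} and (f1), there is $\delta_0>0$ such that $|\hat c_{e'}-\hat c_e|\le\lambda_0/4$ whenever $|e-e'|\le3\delta_0$ and $t\ge1/\delta_0$. Hence
\begin{equation}\label{near}
\|\cU_{e'}(t,s)g\|\le C\ee^{\lambda_0(t-s)/4}\|\cU_e(t,s)g\|\qquad\text{for }|e-e'|\le3\delta_0,\ t\ge s\ge1
\end{equation}
and all bounded radial $g\ge0$.

Call a set $E\subset S$ \emph{good} if $\sup_{e\in E}D(W_e(t))$ decays exponentially as $t\to\infty$. Our aim is to show that $S$ is good.

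\begin{lemma}\label{lem:start}
Some nonempty open subset of $S$ is good.
\end{lemma}

\begin{proof}
Under (B) this follows from the maximum principle. Assume (A), and let $e$ be as in (U1). Put
\[
\eta=\min\{1,\lambda_0/(12\beta)\},\qquad\Lambda=\sqrt{\beta/\eta},\qquad g(X)=\ee^{-\Lambda|X|}.
\]
Comparison with the functions $C\ee^{(\Lambda^2+\beta)t-\Lambda x\cdot\xi}$, $\xi\in S$, followed by gradient estimates, gives $|W_{e'}(1)|\le Cg$ for all $e'\in S$. By \eqref{near} and Theorem~\ref{thm:sep}, the cap $\{|e'-e|<3\delta_0\}$ is therefore good as soon as
\begin{equation}\label{slow}
\|\cU_e(t,1)g\|\le C\ee^{\lambda_0t/4}.
\end{equation}

To prove \eqref{slow}, we compare with the bounded positive solution $W_e$ at an intermediate time. For $\tau\ge1$ we have
\begin{equation}\label{low}
W_e(X,1+\tau)\ge c_0\,\ee^{-\beta\tau}\tau^{-n/2-1}d(X)\,\ee^{-|X|^2/4\tau}.
\end{equation}
Indeed, $W_e(1)$ is positive and continuous in $\hat B$. If $\hat B=\{|X|>r_0\}$, put $\xi=X/|X|$. The heat kernel of $\hat B$ dominates that of the half space $\{Y\cdot\xi>r_0\}$, which is
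\[
(4\pi\tau)^{-n/2}\ee^{-|X-Y|^2/4\tau}\big(1-\ee^{-(|X|-r_0)(Y\cdot\xi-r_0)/\tau}\big).
\]
On the unit ball around $(r_0+2)\xi$ we have $|X-Y|^2\le|X|^2+C$, and integration over this ball gives \eqref{low}. If $\hat B=\R^n$, use the free kernel in the same way.

Next, comparison with exponentials gives $P_\tau g(X)\le\ee^{k^2\tau-k|X|}$ for $0\le k\le\Lambda$. We take $k=\min\{\Lambda,|X|/2\tau\}$, and near $\partial\hat B$ we use $P_\tau g\le P_11\le Cd$ instead. This yields
\[
P_\tau g(X)\le Cd(X)\,\ee^{-|X|^2/4\tau}+\ee^{-\Lambda^2\tau}\le C\ee^{2\beta\tau}W_e(X,1+\tau)+\ee^{-\Lambda^2\tau}.
\]
For large $t$, choose $\tau=\eta(t-1)$. Then
\[
\cU_e(t,1)g\le\ee^{\beta\tau}\cU_e(t,1+\tau)P_\tau g\le C\ee^{3\beta\tau}W_e(t)+\ee^{\beta(t-1)-\Lambda^2\tau}.
\]
The last term equals $1$, and $W_e$ is bounded. This proves \eqref{slow}.
\end{proof}

\begin{lemma}\label{lem:spread}
If some neighborhood of $e_0\in S$ is good, then $\{e'\in S:|e'-e_0|<2\delta_0\}$ is good.
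\end{lemma}

\begin{proof}
Let $E$ be an open cap around $e_0$, of radius at most $\delta_0$, on which $D(W_e(s))\le C\ee^{-\lambda_1s}$ with $0<\lambda_1\le\nu$. Put $\eta=\lambda_1/(2\beta)$. Given a large time $t$, define $s$ by $t=s+1+\eta s$.

For $e\in E$, one choice of sign gives $|W_e(s)|\le\pm W_e(s)+C\ee^{-\lambda_1s}$. Therefore
\[
\big\|\cU_e(t,s)|W_e(s)|\big\|\le\|W_e(t)\|+C\ee^{\beta(t-s)-\lambda_1s}\le C .
\]
Consider the radial function $G=\int_E\overline{|W_e(s)|}\,de$, which satisfies $\|G\|\le C$. Let $|e'-e_0|<2\delta_0$. By Lemma~\ref{lem:ang}(ii) and \eqref{near},
\[
\|\cU_{e'}(t,s)G\|\le C\ee^{\lambda_0\eta s/4}.
\]
By Lemma~\ref{lem:chain} and \eqref{W}, $\overline{|W_{e'}(s)|}\le CG$. Using Lemma~\ref{lem:ang}(iii) for $|X|\le s$ and \eqref{W} for $|X|>s$, we deduce that
\[
|W_{e'}(s+1)|\le g+C\ee^{-\lambda_1s},\qquad\text{where }g=Cs^{n-1}P_1G .
\]
Thus $W_{e'}(s+1)=h+\tilde h$ with $|h|\le g$ and $\|\tilde h\|\le C\ee^{-\lambda_1s}$. The function $g$ is radial. Since $P_1G\le\ee^\beta\cU_{e'}(s+1,s)G$, both $\|g\|$ and $\|\cU_{e'}(t,s+1)g\|$ are at most $Cs^{n-1}\ee^{\lambda_0\eta s/4}$. Theorem~\ref{thm:sep} now gives
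\[
D(W_{e'}(t))\le D(\cU_{e'}(t,s+1)h)+\ee^{\beta\eta s}\|\tilde h\|\le Cs^{n-1}\ee^{-3\lambda_0\eta s/4}+C\ee^{-\lambda_1s/2}.
\]
The right side decays exponentially in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unb}]
The radius $\delta_0$ is fixed. So Lemma~\ref{lem:start} and finitely many applications of Lemma~\ref{lem:spread} show that $S$ is good. Treating $|x|\le t$ and $|x|>t$ separately and using \eqref{decay}, we find $\lambda_2\in(0,\nu]$ such that
\[
\min\{\|w_e^+(t)\|,\|w_e^-(t)\|\}\le tD(W_e(t))+C\ee^{-\nu t}\le C\ee^{-\lambda_2t}\qquad\text{for all }e\in S,\ t\ge1.
\]
By \eqref{anglip}, Proposition~\ref{prop:brock} applies to $u(t)$ for large $t$, with $\eps=C\ee^{-\lambda_2t}$. It provides $p(t)\in S$ with
\[
a(u(t),p(t))\le C\ee^{-\lambda_3t},\qquad\lambda_3=\lambda_2/(2N+2).
\]
If $u(t_k)\to z$, we may assume that $p(t_k)\to p$. Then $a(z,p)=0$ by \eqref{rot} and \eqref{anglip}.

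Finally, put $\lambda=\lambda_3/(2N+2)$ and suppose that $\Omega(u(t))>\ee^{-\lambda t}$ for all large $t$. Proposition~\ref{prop:brock} gives $\mu(u(t))\ge c_0\ee^{-\lambda_3t/2}$ for large $t$. For $t'\in[t,t+1]$, the maximum principle gives $a(u(t'),p(t))\le\ee^\beta a(u(t),p(t))$. Hence $|p(t')-p(t)|\le C\ee^{-\lambda_3t/2}$ by \eqref{axes}. So $p(t)$ converges at this rate to some $p\in S$, and $a(u(t),p)\le C\ee^{-\lambda t}$ by \eqref{rot} and \eqref{anglip}.
\end{proof}

\section{Construction of the counterexamples}\label{sec:ex}

Let $r=|x|$. If $Y$ is a homogeneous harmonic polynomial of degree $k$ on $\R^N$, then $Y(x)v(r,t)$ solves $u_t=\Delta u+c(t,r)u$ in $\R^N$ whenever $v$ is a radial solution of the same equation in $\R^{N+2k}$.

Fix a smooth function $c_*(r)\ge-1$, equal to $-1$ for $r\ge1$, and so large near zero that the principal eigenvalue $\lambda_*$ of $\Delta+c_*$ is positive both in $\R^{N+2}$ and in $\R^{N+4}$. Let $\beta_*=\max c_*>\lambda_*$. In either dimension, let $\varphi>0$ be the principal eigenfunction with $\|\varphi\|=1$. It is radial and integrable, and $\varphi\ge c_0\ee^{-Cr}$. For $g\in L^2$, the functions $\ee^{t(\Delta+c_*-\lambda_*)}g$ converge uniformly, as $t\to\infty$, to the orthogonal projection of $g$ onto $\R\varphi$.

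In both examples we define $c$ successively on intervals $[T_{j-1},T_j]$, with $T_0=0$ and $T_j\ge T_{j-1}+1$. On each interval it is enough to find a measurable potential, bounded below independently of $j$, with $c\le\beta_*$ and with $c\le-1$ for $r\ge1$, for which the required strict inequalities hold. Indeed, before passing to the next interval we can approximate it almost everywhere by smooth potentials with the same global bounds, which are at most $-1$ for $r\ge2$ and equal to $c_*$ near both endpoints. By Duhamel's formula the solutions then converge uniformly on that interval.

The radial factors constructed below are bounded and have data $O(\ee^{-r})$. By comparison in $\{r>2\}$, they are $O(\ee^{-r})$ uniformly in time. This gives (U2), (U3) and the relative compactness of their orbits.

\begin{proof}[Proof of Theorem~\ref{thm:ex}(i)]
Let $u=x_1v+(x_1^2-x_2^2)\tilde v$, where $v$ and $\tilde v$ are radial solutions in $\R^{N+2}$ and $\R^{N+4}$. We take a nontrivial $v(0)\in C_c^\infty$ with $0\le v(0)\le1$, and $\tilde v(0)=\ee^{-(\Lambda+1)r}$. Then (U1) holds for the first coordinate vector. It suffices to arrange that
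\begin{equation}\label{goal1}
\|v\|,\|\tilde v\|<2\ \text{ on }[T_{j-1},T_j],\qquad\|v(T_j)\|<1/j,\qquad\|\tilde v(T_j)\|>1/2 .
\end{equation}
A subsequence of $u(T_j)$ then converges to a function of the stated form. This function is even and nonradial, so it is not foliated Schwarz symmetric.

Suppose that $c$ is defined up to $T=T_{j-1}$. Let $\mu>0$ be a number to be fixed independently of $j$. Comparison with the heat equation gives $A>0$ such that $v(T)\le A\ee^{-\mu r}$ and $\tilde v(T)\ge A^{-1}\ee^{-(\Lambda+1)r}$. For a large $R$, put
\[
c=-1-(\mu+\mu^2)1_{\{r<R\}}\qquad\text{for }T<t<T+R .
\]
During this time both norms decrease, and at its end they are below $1$. The function
\[
2A\ee^{-\mu R}\cosh\big(\mu(T+R-t-r)^+\big)
\]
is a weak supersolution which lies above $v$ at time $T$. Hence $\|v(T+R)\|\le2A\ee^{-\mu R}$.

Let $\varphi$ and $\lambda_*$ refer to $\R^{N+4}$. Comparing $\tilde v$ with the first Dirichlet mode of a unit ball in $\{R<r<R+2\}$, we obtain
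\[
\int\tilde v(T+R)\,\varphi\ge\ee^{-C_2R}\int\varphi
\]
for all sufficiently large $R$, where $C_2$ depends only on $N$, $\Lambda$ and $c_*$. From time $T+R$ on, put $c=c_*$ until the first time $T_j$ at which $\|\tilde v\|=1$. Since $\int\tilde v\varphi$ now grows like $\ee^{\lambda_*t}$, this takes a time of at most $C_2R/\lambda_*$. Fix $\mu=1+\beta_*C_2/\lambda_*$. Then $\|v\|\le2A\ee^{-R}$ on $[T+R,T_j]$, and \eqref{goal1} holds if $R$ is large.
\end{proof}

For the second example we work in $\R^n$ with $n=N+2$, and we write $\cL_k(h)=\int h(x)\ee^{kx_1}dx$. The following lemma shows that, with a bounded potential, the sign at the outer edge of the initial support can be made to prevail.

\begin{lemma}\label{lem:edge}
Let $h_0\in C(\R^n)$ decay faster than every exponential, and assume that $\cL_k(h_0)>0$ for some $k\in\mathbb N$. Let $h$ be the bounded solution of $h_t=\Delta h+h^-$ with $h(0)=h_0$. Then $\int h(t)\varphi>0$ for all large $t$.
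\end{lemma}

\begin{proof}
By comparison,
\[
h(t)\ge\ee^{t\Delta}h_0,\qquad h^+(t)\le\ee^{t\Delta}h_0^+,\qquad h^-(t)\le\ee^{-t}\ee^{t\Delta}h_0^- .
\]
The heat flow multiplies $\cL_k$ by $\ee^{k^2t}$. Put $l=k-\frac12$. The Cauchy--Schwarz inequality gives
\[
\cL_l(h^+(t))\ge\frac{\cL_k(h^+(t))^2}{\cL_{k+1/2}(h^+(t))}\ge c_0\,\ee^{(2k^2-(k+1/2)^2)t}=c_0\,\ee^{(l^2-1/2)t},
\]
whereas $\cL_l(h^-(t))\le C\ee^{(l^2-1)t}$. So $\cL_{k-1/2}(h(t))>0$ for large $t$. Restarting the argument, we find after $2k$ steps a time $t_1$ with $\int h(t_1)>0$. Then, as $t\to\infty$,
\[
(4\pi t)^{n/2}\int h(t_1+t)\varphi\ \ge\ (4\pi t)^{n/2}\int\varphi\,\ee^{t\Delta}h(t_1)\ \longrightarrow\ \int\varphi\int h(t_1)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(ii)]
At stage $j\geq1$, choose a smooth, radial, nontrivial $\phi_j\ge0$, supported in $\{1-2^{-j}<r<1-2^{-j-1}\}$, with $\|\phi_j\|_{C^j}\le2^{-j}\ee^{-\beta_*T_{j-1}}$. Let $v_j$ be the solution in $\R^n$ with datum $\phi_j$ at time zero. Then $v_j\le2^{-j}$ on $[0,T_{j-1}]$. Put $\Sigma_j=v_1+\dots+v_j$ and $\Sigma_0=0$. We shall arrange that
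\begin{equation}\label{goal2}
\|\Sigma_j\|<3\ \text{ on }[T_{j-1},T_j],\qquad\|\Sigma_j(T_j)-\varphi\|<1/j,\qquad\|\Sigma_{j-1}(T_j)\|<1/j .
\end{equation}
By the previous stage, $\|\Sigma_j(T_{j-1})\|<3$.

Let $h_0=(v_j-j\Sigma_{j-1})(T_{j-1})$. For $i<j$ we have $\cL_k(\phi_j)/\cL_k(\phi_i)\to\infty$ as $k\to\infty$. Since $c$ is bounded, comparison with the heat equation gives $\cL_k(h_0)>0$ for large $k$. Let $h$ be the radial function from Lemma~\ref{lem:edge}, and put
\[
c(T_{j-1}+t,\cdot)=-1-1_{\{h(t)<0\}}.
\]
Then $(v_j-j\Sigma_{j-1})(T_{j-1}+t)=\ee^{-t}h(t)$. Hence after a finite time we have
\[
\int\Sigma_{j-1}\varphi<\frac1{j+1}\int\Sigma_j\varphi .
\]
Next put $c=c_*-\beta_*$ for a long time. So far $\|\Sigma_j\|$ has not increased, and it is now below $1$. Finally put $c=c_*$ until the first time $T_j$ at which $\|\Sigma_j\|=1$. In the last two phases the evolution is a positive scalar multiple of $\ee^{t(\Delta+c_*)}$. As the second phase gets longer, $\Sigma_j(T_j)$ therefore tends to $\varphi$, and $\Sigma_{j-1}(T_j)$ tends to $\vartheta\varphi$ for some $0\le\vartheta<1/(j+1)$. This gives \eqref{goal2}.

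Now let
\[
u=x_1v+x_2\tilde v,\qquad v=\sum_{j\text{ odd}}v_j,\qquad\tilde v=\sum_{j\text{ even}}v_j .
\]
On $[0,T_j]$ we have $\sum_{i>j}v_i\le2^{-j}$. By \eqref{goal2}, $v$ and $\tilde v$ are bounded, $u(T_{2i+1})\to x_1\varphi$, and $u(T_{2i})\to x_2\varphi$. The datum $u_0$ is smooth and compactly supported. For $e=(e_1,\dots,e_N)\in S$ we have
\[
(u_0)_e=2(x\cdot e)\big(e_1v(0)+e_2\tilde v(0)\big),
\]
which is nonnegative and nontrivial in $B(e)$ whenever $e_1,e_2>0$. So (A) and (B) hold.
\end{proof}

\end{document}
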